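# Tidedag: Optimally Resilient Proof-of-Work Consensus Under Fluctuating Mining Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce *Tidedag*, a proof-of-work protocol for Byzantine agreement and for maintaining a ledger. It decides in constant expected time against an adversary with any share of the mining power below $(3-\sqrt5)/2\approx 0.382$, however the total power changes between rounds. The best previous protocol with such a guarantee, Sieve-MMR, tolerates $1/3$, and joining it requires solving an exponential-time problem. Joining Tidedag takes polynomial time, and the network needs to deliver only a sample of the honest blocks, whose size does not depend on the total power. We also show that, for agreement in synchronous rounds, the constant cannot be improved, so an honest majority is not enough for constant latency. More generally, we find the exact threshold for every bound on the rate of fluctuation. For shares strictly between $(3-\sqrt5)/2$ and $1/2$, the optimal latency is $\Theta(\log N)$ rounds when the power ranges over a factor of $N$.

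## 1 Introduction

Bitcoin [17] lets anonymous participants, called *miners*, agree on a ledger by weighing their messages with proof of work. Miners come and go, so the total mining power is unknown and changes over time. Proof of work is often credited with tolerating arbitrary changes, provided that most of the power is honest at every moment (see, e.g., [4]). The known proofs say less. Nakamoto's protocol needs a puzzle difficulty that matches the total power, and the analyses that let the difficulty adapt assume that the power changes slowly [3, 10]. The protocol of Garay, Kiayias, and Shen [11] settles in constant expected time, but also restricts the fluctuation. Gorilla [19] allows abrupt changes and tolerates any minority, but needs a known bound on participation and exponentially many rounds.

The strongest result so far is Sieve-MMR, due to Farahbakhsh et al. [6]. Its lower layer discards messages that were mined early and released late, and works against any minority. Its upper layer is a consensus protocol of Malkhi, Momose, and Ren [15]. Together they give deterministic safety and constant expected latency under arbitrary fluctuation.

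Three gaps remain. The adversary must have less than $1/3$ of the power. A joining miner must solve an exponential-time problem. And every miner must broadcast in every step. The last two are listed in [6] as practical limitations. The first leaves a basic question open: *how large an adversary can a fast proof-of-work protocol tolerate when the total power fluctuates?*

We answer this question for Byzantine agreement in synchronous rounds. For an adversary with share $\alpha<1/2$, let

$$\beta(\alpha)=\frac{\alpha-(1-\alpha)^2}{\alpha(1-\alpha)} .$$

Suppose that the power changes by a factor of at most $\gamma$ per round. Constant expected latency is achievable if $\beta(\alpha)\gamma<1$ and is impossible if $\beta(\alpha)\gamma>1$. With no bound on $\gamma$, the threshold is the zero of $\beta$, which is $(3-\sqrt5)/2$. Above it, logarithmic latency is necessary and sufficient. Our protocol, *Tidedag*, also yields a ledger and closes the other two gaps. It errs with negligible probability, and a variant that delivers every block is deterministically safe.

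Tidedag rests on three ideas. The first adapts, and the other two resemble, ideas behind Colordag, which Abraham, Dolev, Eyal, and Halpern [1] designed to make mining incentive compatible. We use none of their theorems.

1. **Colors thin the dag.** Colordag colors blocks at random and examines sparse graph minors, in each of which the deviator is a minority over every long interval. Its number of colors is tuned to a known block rate. We do not know the rate, so we use nested minors of all densities, and each miner reads those that have the right size. This replaces difficulty adjustment. Nested hash levels and lowest-hash samples also appear in [13] and [2].

2. **Acceptability is read off the dag.** Colordag recognizes withheld blocks from the shape of the graph, by a rule under which a minority cannot disqualify an honest block. We give such a rule for blocks that were mined before the round that they claim. It combines the overlap test and round-by-round induction of Sieve [6] with recursive majority voting in the style of SPECTRE [20].

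3. **A fork is charged to both sides.** Colordag penalizes both branches of a fork, which a minority cannot afford. Here, when honest miners split into two camps, every block that both camps see counts against at least one of them. To keep the camps apart, the adversary must multiply the number of blocks that it has shown by $1/\beta(\alpha)$ in every round. It can do so only while the power changes exponentially.

The constant $(3-\sqrt5)/2$ has appeared before. Efron, Neu, Ren, and Tas [5] show that it is the threshold for broadcast with a two-round good case in the sleepy model, and the first step of our counting resembles theirs. In their setting, a third round restores $1/2$. In ours, no constant number of rounds does. Honest-majority protocols for fluctuating participation are also known when there is a public-key infrastructure [4, 18]. The protocol of [18] relies on honest nodes that stay awake for several rounds and outnumber the corrupt nodes awake in that time.

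The remaining ingredients are standard. We use grades as in [7], alternate graded votes with a leader as in [14], and elect the leader by lowest hash as in [12]. Our handling of relayed evidence is related to time-shifted quorums [16] and graded wakeness [18].

Section 2 gives the model and the desiderata. Section 3 states the results and proves the lower bound. Section 4 describes Tidedag, Section 5 analyzes it, and Section 6 discusses what remains open.

## 2 Model and Desiderata

### 2.1 Model

Time is divided into rounds $1,\dots,T_{\max}$. Miners have no verifiable identities. A miner that joins knows only the protocol and the round number.

Mining consists of *queries*. A query specifies some content and returns a new *block* with that content and a *color*, drawn independently and uniformly from $\{1,\dots,N_C\}$. Blocks cannot be forged, and a party can refer to a block only after generating or receiving it. This is the usual idealization of hashing, with the hash as the color. There is no difficulty target, so every hash evaluation counts as a block.

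Fix $\alpha\in(0,1/2)$ and let $r=\alpha/(1-\alpha)$. Round $t$ has three stages.

1. *Delivery.* The adversary chooses, adaptively, which honest miners are active and how many queries each can make. We call their total $n_t$ the *power* in round $t$. Each active miner receives all earlier honest broadcasts, together with whatever the adversary chooses to send it.
2. *Mining.* The honest miners make their queries. The adversary makes at most $rn_t$ queries, each of which may depend on its earlier ones. Thus its *share* is at most $\alpha$.
3. *Broadcast.* The honest miners broadcast, and the adversary sees their messages.

The adversary therefore cannot mine on an honest block of round $t$ before round $t+1$. This is the convention of [6], whose steps correspond to our rounds. It differs from that of [9, 10], where the adversary may mine after reading the messages of the current round.

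Let $\lambda\ge2$ be the security parameter. We assume that at most $2^\lambda$ queries are made in total, and take $N_C=2^{4\lambda}$. We also assume that $n_t\ge K$, where $K=O(\lambda)$ is a parameter of the protocol. A *history* is a complete record of an execution.

### 2.2 Desiderata

Every active honest miner has an *own value*, supplied by its environment. A miner may *decide* once.

**Definition 1 (Byzantine agreement).** *Agreement* holds if no two honest miners decide differently. *Validity* holds if, whenever all honest miners active in round 1 have own value $v$, no honest miner decides anything else. The *latency* is the least $D$ such that every honest miner active in a round $s\ge D$ has decided by the end of that round.

**Definition 2 (Ledger).** Each honest miner outputs a growing sequence of transactions. *Ledger consistency* holds if, of any two honest outputs at any times, one is a prefix of the other. Suppose that all honest miners know a transaction from round $t$ on. Its *inclusion time* is the least $D$ such that it is in the output of every honest miner active in a round $s\ge t+D$.

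## 3 Fluctuation and the Resilience Threshold

### 3.1 Bounded Fluctuation

**Definition 3.** The power is *$\gamma$-bounded* if $1/\gamma\le n_{t+1}/n_t\le\gamma$ for all $t$. Its *range* is $\max_t n_t/\min_t n_t$.

Note that $\beta(\alpha)=1+r-1/r$. This function increases with $\alpha$, vanishes at $(3-\sqrt5)/2$, and tends to 1 as $\alpha$ tends to $1/2$.

**Theorem 4.** *Fix one of the following settings.*

- *(a) $\alpha<(3-\sqrt5)/2$ and the power is arbitrary. Here $L=1$.*
- *(b) The power is $\gamma$-bounded and $\beta(\alpha)\gamma<1$. Here $L=O(1)$.*
- *(c) $\alpha<1/2$ and the range is at most $N$, where $N\ge2$. Here $L=O(\log N)$.*

*There are parameters for Tidedag, with this $L$ and with $K=O(\lambda)$, and a set of safe histories of probability at least $1-2^{-\lambda}$, such that:*

1. *Agreement, validity, and ledger consistency hold in every safe history.*
2. *For every $k\ge1$, the probability that the history is safe and the latency exceeds $k(4L+1)+1$ is at most $\alpha^k$. The same bound holds for a given inclusion time to exceed $(k+1)(4L+1)$.*
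3. *This remains true if the network delivers only the $K$ honest blocks of lowest color from each round, with their attachments.*
4. *Apart from mining, a miner's work in a round is polynomial in $\lambda$, $L$, and the size of what it has received.*

*The hidden constants depend only on $\alpha$ and $\gamma$.*

In setting (a), the expected latency over safe histories is below ten rounds. The range never exceeds $2^\lambda$, so setting (c) gives latency $O(\lambda)$ for every $\alpha<1/2$ with no assumption on the fluctuation.

### 3.2 The Lower Bound

The next theorem applies to all protocols, with any amount of communication and local computation. Its executions make $O(\gamma^T)$ queries per round, and we take $T$ small enough for them to fit the bounds of Section 2.1.

**Theorem 5.** *Suppose that $\beta(\alpha)\gamma>1$. For every protocol and every $T$, there are three adversaries of share at most $\alpha$, each with $\gamma$-bounded power of range at most $\gamma^T$, with the following property. If agreement and validity hold with probability at least $1-\varepsilon$ against each of them, then against one of them the latency exceeds $T$ with probability at least $(1-3\varepsilon)/2$.*

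The proof is a scenario argument in the manner of [8]. It exploits the fact that a message shown to only some honest miners reaches the others a round late. The adversary can imitate such a message by mining it a round late, when the power is higher.

**Proof.** Let all miners make the same number of queries per round. Choose $\gamma'$ with $1/\beta(\alpha)<\gamma'<\gamma$. For $1\le t\le T$, put $h_t=\lceil h\gamma'^{\,t}\rceil$ and $b_t=\lfloor rh_t\rfloor$, and put $b_0=0$. We have $1+r/\gamma'<1+r\beta(\alpha)=r(1+r)$. Hence, if the constant $h$ is large enough,

$$h_t+b_{t-1}\le r(h_t+b_t)\qquad(1\le t\le T), \tag{1}$$

and both $h_t$ and $h_t+b_t$ grow by factors in $[1,\gamma]$ per round.

Consider four groups of miners, $H_0,H_1,B_0,B_1$. In round $t$, group $H_v$ has $h_t$ members and group $B_v$ has $b_t$ members, all with own value $v$. Nobody leaves. In the *reference run*, all four groups follow the protocol, with these delivery rules:

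- A message sent by $H_0\cup H_1$ in round $t$ reaches everyone in round $t+1$.
- A message sent by $B_v$ in round $t$ reaches $H_v\cup B_v$ in round $t+1$ and the other two groups in round $t+2$.

A new member receives everything that has reached its group. We realize the first $T$ rounds of this run in three ways. After round $T$, the power stays constant and the adversary is silent.

In execution $E$, the honest miners are $H_0\cup H_1$, and the adversary runs $B_0\cup B_1$. This is within its budget, since $2b_t\le r\cdot2h_t$.

In execution $E_v$, for $v\in\{0,1\}$, the honest miners are $H_v\cup B_v$. Let $w=1-v$. During round $t$, the adversary first runs round $t-1$ of $B_w$ and then round $t$ of $H_w$. The former needs only messages of rounds up to $t-2$. The latter needs messages of rounds up to $t-1$, and those of $B_w$ have just been computed. At the start of round $t+1$, the adversary delivers the messages from both computations, exactly as the delivery rules require. By (1), it stays within its budget.

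The color of a block does not depend on when its query is made. So in each of the three executions, the honest miners' observations through round $T$ have the same joint distribution as in the reference run.

Fix a miner $p_v\in H_v$ that is active from round 1, and let $d_v$ be the probability that it decides by round $T$. By validity in $E_v$, it decides $v$ by round $T$ with probability at least $d_v-\varepsilon$. In $E$, both $p_0$ and $p_1$ are honest, so agreement gives

$$(d_0-\varepsilon)+(d_1-\varepsilon)-1\le\varepsilon .$$

Thus $1-d_v\ge(1-3\varepsilon)/2$ for some $v$. ∎

Let $\alpha^*(\gamma)$ be the solution of $\beta(\alpha)=1/\gamma$.

| $\gamma$ | 1 | 1.1 | 2 | 10 | unbounded |
|---|---|---|---|---|---|
| $\alpha^*(\gamma)$ | 0.5 | 0.489 | 0.438 | 0.393 | 0.382 |

**Corollary 6.** *Consider agreement protocols that err with probability at most $1/10$. Under $\gamma$-bounded power, expected latency independent of the range is achievable if $\alpha<\alpha^*(\gamma)$ and impossible if $\alpha^*(\gamma)<\alpha<1/2$. Under arbitrary power, the same holds with threshold $(3-\sqrt5)/2$. If $(3-\sqrt5)/2<\alpha<1/2$, the optimal expected latency for range $N$ is $\Theta(\log N)$.*

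**Proof.** Combine Theorems 4 and 5. For the lower bounds in the last two claims, choose any $\gamma>1/\beta(\alpha)$ and take $T=\lfloor\log_\gamma N\rfloor$. ∎

## 4 Tidedag

Suppose that miners simply voted by generating blocks. There would be far too many blocks to deliver, and the adversary could save blocks from a round of high power for use in a round of low power. Even with these problems solved, the adversary could show different votes to different miners. Coloring, acceptability, and plausibility deal with these three problems in turn.

The parameters are a number $\bar\alpha\in(\alpha,1/2)$ and positive integers $\kappa\le K$ and $L$.

**Coloring blocks.** For a set $U$ of blocks, let $\mathrm{low}_k(U)$ consist of its $k$ blocks of lowest color, or of all of $U$ if $|U|<k$. The *samples* of $U$ are the sets $\mathrm{low}_k(U)$ with $\kappa\le k\le K$. In other words, each color $c$ defines a minor, made up of the blocks of color at most $c$, and a miner reads the minors that have between $\kappa$ and $K$ blocks in $U$.

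A block contains a *stamp* (the round in which it claims to be generated), a list of at most $K$ *parents*, and a payload. A miner's *view* $V$ in round $s$ is the set of blocks that it has received with stamps in $[1,s-1]$. A link from a block to a parent counts only if the parent is in $V$ and its stamp is smaller by exactly one.

**Acceptable blocks.** A block with stamp $j+1$ should be accepted only if it points to an honest block of round $j$. A new miner does not know which blocks are honest, so it lets all later work vote on the question.

**Definition 7 (Acceptable block).** Every block of $V$ with stamp 1 is *acceptable*. Given the acceptable blocks with stamp $j$, let $U_j$ consist of these blocks and all their descendants in $V$.

Let $m\in V$ have stamp $j+1$. The *supporters* of $m$ are its parents and, inductively, every block of $V$ with stamp greater than $j$ that has more than $K/2$ supporters among its parents. The block $m$ is *acceptable* if more than $K/2$ blocks of $\mathrm{low}_K(U_j)$ are supporters of $m$.

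In round $s$, an honest miner uses stamp $s$ and parents $\mathrm{low}_K(U_{s-1})$, with no parents if $s=1$. It computes the payload described below, spends all its queries on this content, and broadcasts its $K$ blocks of lowest color. It attaches *evidence*: for every $j\ge1$ in $[s-L,s-1]$ and every $b\in\mathrm{low}_K(U_j)$, the blocks on one path from an acceptable block with stamp $j$ to $b$.

**Plausible claims.** A *claim* is either $\bot$ or a pair $(v,g)$, where $v$ is a value and $g\in\{1,2\}$. The pair *names* $v$. We write $\neg v$ for the set of claims that do not name $v$.

A *window* is an interval $[a,a+L-1]$ of rounds. Every block with a stamp in the window carries one claim, and a malformed claim is read as $\bot$. In round $a$, an honest miner's claim is its *input* to the window, which has the form $(v,2)$ or $\bot$.

**Definition 8 (Plausible set).** Let $a<s\le a+L$. A set $S$ of claims is *plausible* for a miner in round $s$ if, for every $j\in[a,s-1]$ and every sample $X$ of its set $U_j$, at least $(1-\bar\alpha)|X|$ blocks of $X$ carry a claim in $S$. The miner's *verdict* is

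- $(v,2)$, if $\{(v,2)\}$ is plausible;
- otherwise $(v,1)$, for the least $v$ such that $\neg v$ is not plausible, if there is one;
- otherwise $\bot$.

For $s<a+L$, the verdict is the miner's claim in round $s$. For $s=a+L$, it is the miner's *output* from the window.

Thus a set is plausible if the miner cannot rule out that all honest claims lie in it. Two disjoint sets cannot both be plausible for the same miner in the same round, since each would cover most of $\mathrm{low}_K(U_{s-1})$. So the verdict is well defined.

**Votes and phases.** A *vote* consists of two consecutive windows. A miner that *enters* it with value $x$ has input $(x,2)$ to the first window. A miner's input to the second window is its output from the first if that output has the form $(v,2)$, and is $\bot$ otherwise. Its output from the second window is its *result*.

A *phase* lasts $4L+1$ rounds and runs as follows.

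1. *First vote.* In the first phase, a miner enters with its own value. In later phases, it enters with the value named by its result from the preceding vote, or with its own value if that result is $\bot$.
2. *Leader round*, say $s$. A miner's blocks carry its result from the first vote and a *proposal*. The proposal is the value named by the result, or the miner's own value if the result is $\bot$.
3. *Second vote.* If more than $K/2$ blocks of $\mathrm{low}_K(U_s)$ carry the result $(v,2)$, a miner enters with $v$. Otherwise it enters with the proposal in the block of lowest color in $U_s$, using a default value if that proposal is malformed.

The result of the second vote is computed in the first round of the next phase. If it is $(v,2)$, the miner decides $v$. Blocks also record their miner's decision, if any, and a miner decides $v$ in round $s$ if more than $K/2$ blocks of $\mathrm{low}_K(U_{s-1})$ record $v$. Decisions are made before mining. No step needs any memory beyond the view, so a miner may be active for just one round.

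**The ledger.** A new instance of agreement starts in every phase, and blocks carry a payload for each instance. A miner's own value is the list of transactions that it knows. Its ledger is the concatenation of its decisions in instances $1,\dots,u$, for the largest $u$ such that it has decided all of them.

**Computing the rules.** One pass over $V$ in stamp order finds the supporters of a block, and one pass finds each $U_j$. So all acceptable blocks are found in $O(K|V|^2)$ operations, plus sorting. A verdict needs to examine only the values that occur in the samples. The evidence has at most $KL^2$ blocks. This proves part 4 of Theorem 4.

## 5 Analysis

As in [1], we isolate the randomness in a definition of safe histories and then argue deterministically. Let $M_{t,c}$ be the number of honest blocks of color at most $c$ generated in round $t$, and let $\mu_{t,c}=n_tc/N_C$.

**Definition 9 (Safe history).** A history is *safe* if the following hold.

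- **SH1.** No two blocks have the same color.
- **SH2.** For every interval $I$ and color $c$, if at least $\kappa$ blocks of color at most $c$ are generated in $I$, then at most a fraction $\bar\alpha$ of them are adversarial.
- **SH3.** For every round $t$ and color $c$, we have $M_{t,c}\le2\mu_{t,c}+\kappa$ and $\mu_{t,c}\le2M_{t,c}+\kappa$.

**Proposition 10.** *If $\kappa\ge4\lambda/(\bar\alpha-\alpha)^2$, then the history is safe with probability at least $1-2^{-\lambda}$.*

The proof is in Appendix A. From now on we fix a safe history, and assume only that the $K$ honest blocks of lowest color from each round are delivered, with their evidence.

An honest block is a *core* block if it is among the $K$ blocks of lowest color generated in its round, counting adversarial blocks too. Let $Z_t$ be the set of core blocks of round $t$. Every honest view in a later round contains $Z_t$.

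**Lemma 11.** *Let $U$ be a set of at least $K$ blocks generated in an interval $I$, containing all core blocks of $I$. In every sample $X$ of $U$, at least $(1-\bar\alpha)|X|$ blocks are core blocks. In particular, $|Z_t|>K/2$ for every $t$.*

**Proof.** Let $k=|X|$ and let $W$ be the set of all blocks generated in $I$. By SH1 and SH2, at least $(1-\bar\alpha)k$ blocks of $\mathrm{low}_k(W)$ are honest. Each of these is among the $K$ lowest of its own round, so it is a core block and lies in $U$. Since $U\subseteq W$, it lies in $\mathrm{low}_k(U)=X$. For the last claim, let $U$ be the set of all blocks generated in round $t$. ∎

We first show that acceptability keeps all honest blocks and excludes all blocks that were mined early.

**Proposition 12.** *Let $V$ be the view of an honest miner in round $s$, and let $1\le j<s$.*

- *(a) Every honest block of $V$ with stamp $j$ is acceptable.*
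- *(b) If $j>1$, every acceptable block with stamp $j$ has a parent in $Z_{j-1}$.*
- *(c) Every block of $U_j$ was generated in $[j,s-1]$, and $U_j$ contains every honest block of $V$ with stamp at least $j$.*

**Proof.** We use induction on $s$. Consider an honest miner in a round $k+1<s$, where $k\ge1$. By (c) for that round, its set $U_k$ consists of blocks generated in round $k$, has at least $K$ elements, and contains $Z_k$. Hence $Z_k\subseteq\mathrm{low}_K(U_k)$. Together with Lemma 11, this gives:

$(*)$ Every honest block with stamp $k+1<s$ lists $K$ parents. They include all of $Z_k$, and fewer than $K/2$ of them lie outside $Z_k$.

Now fix $V$ and use induction on $j$. Parts (a) and (b) are trivial for $j=1$.

Parts (a) and (b) for $j$ imply (c) for $j$, as follows. An honest block is generated in the round of its stamp. An adversarial block with a parent in $Z_{j-1}$ cannot be generated before round $j$, and no block is generated before its ancestors. So all of $U_j$ was generated in $[j,s-1]$. The honest blocks of $V$ with stamp $j$ are in $U_j$ by (a). Those with larger stamps descend from $Z_j$ by $(*)$.

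It remains to prove (a) and (b) for $j+1<s$. By (c) and Lemma 11, more than $K/2$ blocks of $\mathrm{low}_K(U_j)$ are core blocks. Let $m$ have stamp $j+1$.

If $m$ is honest, then every block of $Z_j$ is a supporter of $m$. By $(*)$ and induction on $k$, so is every block of $Z_k$ for $j\le k<s$. Thus $m$ is acceptable.

If $m$ has no parent in $Z_j$, then no block of $Z_j$ is a supporter. By $(*)$ and induction on $k$, neither is any block of $Z_k$ for $j\le k<s$. Thus $m$ is not acceptable. ∎

By part (c), Lemma 11 applies to every set $U_j$ of every honest miner. We use this below without further comment.

Honest miners need not agree on which adversarial blocks are acceptable. However, a block that one of them counts can be counted by all of them a round later, if they look one stamp further back.

**Lemma 13.** *Suppose that an honest miner generates a core block in round $s$, and that $b$ is in its set $\mathrm{low}_K(U_j)$, where $\max(2,s-L)\le j<s$. Then $b\in U_{j-1}$ for every honest miner in round $s+1$.*

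**Proof.** The sender's evidence is delivered. It contains a path to $b$ from a block $m$ with stamp $j$ that the sender found acceptable. By Proposition 12(b), $m$ has a parent in $Z_{j-1}$. By Proposition 12(a), this parent is acceptable in the receiver's view. ∎

We now choose the parameters. Put $\bar r=\bar\alpha/(1-\bar\alpha)$ and $\bar\beta=\beta(\bar\alpha)=1+\bar r-1/\bar r$.

**Definition 14.** The parameters are *suitable* if $\kappa\ge4\lambda/(\bar\alpha-\alpha)^2$ and there are an integer $\ell\ge0$ and a number $\Lambda\ge1$ such that:

- (i) $K=\lceil14(2\ell+1)\Lambda\kappa\rceil$;
- (ii) either $\bar\beta<0$, or $\bar\beta>0$ and $\bar\beta^{\,\ell}K<(1-\bar r)\kappa/\bar r$;
- (iii) every window contains an interval $[t-\ell,t+\ell]$ throughout which the power is at most $\Lambda n_t$.

**Lemma 15.** *In each setting of Theorem 4, there are suitable parameters with the stated $K$ and $L$.*

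**Proof.** In every case we take the least allowed $\kappa$. If $\alpha<(3-\sqrt5)/2$, choose $\bar\alpha$ with $\bar\beta<0$, and take $\ell=0$, $\Lambda=1$, and $L=1$. So assume that $\alpha\ge(3-\sqrt5)/2$.

In setting (b), choose $\bar\alpha>\alpha$ with $0<\bar\beta\gamma<1$. Choose $\ell\ge1$ so large that

$$15(2\ell+1)(\bar\beta\gamma)^\ell<(1-\bar r)/\bar r,$$

and let $\Lambda=\gamma^\ell$. This gives (ii). With $L=2\ell+1$, the midpoint of the window satisfies (iii).

In setting (c), pick any $\gamma>1$ with $\beta(\alpha)\gamma<1$, and choose $\bar\alpha$, $\ell$, and $\Lambda$ as above. Let $L=2(\ell+\lceil\log_\gamma N\rceil)+1$. Start with $t$ at the midpoint of the window. As long as some $u$ with $|u-t|\le\ell$ has $n_u>\gamma^\ell n_t$, replace $t$ by $u$. After $k$ such moves, the power has grown by a factor of at least $\gamma^{k\ell}$, so $k\ell\le\log_\gamma N$. Hence $[t-\ell,t+\ell]$ never leaves the window, and the process stops at a round satisfying (iii). ∎

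Assume from now on that the parameters are suitable. The next proposition is the main step: a fork among the honest miners cannot survive a window.

**Proposition 16.** *Fix a window $[a,a+L-1]$ and disjoint sets $S,S'$ of claims. Suppose that whenever an honest verdict for this window lies in $S$ (respectively, $S'$), that set is plausible for its miner in that round. Then in round $a+L$, it cannot be that $S$ is plausible for one honest miner and $S'$ for another.*

**Proof.** Suppose otherwise.

*Both sets are plausible throughout.* Let $S$ be plausible for an honest miner in a round $s>a+1$. More than half of its set $\mathrm{low}_K(U_{s-1})$ carries a claim in $S$, and more than half consists of core blocks. So some core block of round $s-1$ carries a claim in $S$, and $S$ was plausible for its miner.

Working backward, we find for every $s\in[a+1,a+L]$ an honest miner $p_s$ for which $S$ is plausible in round $s$. For $s<a+L$, this miner generates a core block in round $s$. Define $p'_s$ in the same way for $S'$.

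*Choosing a minor.* Take $t$ as in Definition 14(iii), and let $I_i=[t-i,t+i]$ for $0\le i\le\ell$. Let $c$ be the $\kappa$th lowest color among the honest blocks of round $t$. Call a block *low* if its color is at most $c$.

By SH3, $\mu_{t,c}\le3\kappa$. So for every $u\in I_\ell$ we have $\mu_{u,c}\le3\Lambda\kappa$, and hence $M_{u,c}\le7\Lambda\kappa$. By SH2, at most $14(2\ell+1)\Lambda\kappa\le K$ low blocks are generated in $I_\ell$ altogether. In particular, every low honest block of $I_\ell$ is a core block.

Let $X_i$ be the set of low blocks in the set $U_{t-i}$ of miner $p_{t+i+1}$. Define $X'_i$ in the same way from $p'_{t+i+1}$. Let $G_i$ be the number of low honest blocks generated in $I_i$, so that $G_i\ge G_0=\kappa$.

By Proposition 12(c), both $X_i$ and $X'_i$ consist of blocks generated in $I_i$, and both contain all $G_i$ low honest ones. Their sizes thus lie between $\kappa$ and $K$, so both are samples. Lemma 13 gives

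$$X_{i-1}\cup X'_{i-1}\subseteq X_i\cap X'_i\qquad(1\le i\le\ell).$$

*Counting.* Let $A_i$ be the number of adversarial blocks in $X_i\cup X'_i$, and put $A_{-1}=0$. Then

$$|X_i\cup X'_i|=G_i+A_i,\qquad |X_i\cap X'_i|\ge G_i+A_{i-1},\qquad A_i\le\bar rG_i,$$

where the last inequality is SH2.

Every block of $X_i\cap X'_i$ carries a claim outside $S$ or outside $S'$. By plausibility, at most $\bar\alpha|X_i|$ blocks of $X_i$ have claims outside $S$, and at most $\bar\alpha|X'_i|$ blocks of $X'_i$ have claims outside $S'$. Therefore

$$|X_i\cap X'_i|\le\bar\alpha\big(|X_i|+|X'_i|\big)=\bar\alpha\big(|X_i\cap X'_i|+|X_i\cup X'_i|\big).$$

This rearranges to $|X_i\cap X'_i|\le\bar r\,|X_i\cup X'_i|$, so $G_i+A_{i-1}\le\bar r(G_i+A_i)$. Using $G_i\ge A_i/\bar r$, we get

$$A_{i-1}\le\bar rA_i-(1-\bar r)G_i\le\bar\beta A_i\qquad(0\le i\le\ell). \tag{2}$$

For $i=0$, the first inequality in (2) gives $A_0\ge(1-\bar r)\kappa/\bar r>0$. If $\bar\beta<0$, this contradicts $0\le\bar\beta A_0$. If $\bar\beta>0$, then

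$$(1-\bar r)\kappa/\bar r\le A_0\le\bar\beta^{\,\ell}A_\ell\le\bar\beta^{\,\ell}K,$$

which contradicts Definition 14(ii). ∎

**Proposition 17.** *Every vote has the following properties.*

- *(a) If all honest miners enter with $v$, then all honest results are $(v,2)$.*
- *(b) If an honest result names $v$, then some honest miner entered with $v$.*
- *(c) If some honest result is $(v,2)$, then all honest results name $v$.*

**Proof.** Consider one window. If all honest claims before round $s$ lie in $S$, then $S$ is plausible for every honest miner in round $s$, by Lemma 11. Induction on $s$ gives two consequences.

First, if all honest inputs are $(v,2)$, then so are all honest verdicts. Second, if no honest input names $v$, then $\neg v$ remains plausible for every honest miner. This rules out the verdicts $(v,1)$ and $(v,2)$, so no honest verdict names $v$. Applying these facts to both windows proves (a) and (b).

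For (c), apply Proposition 16 to the first window with the sets $\{(w,2)\}$ and $\{(w',2)\}$, for any $w\ne w'$. It shows that the honest inputs to the second window name at most one value. If some honest result is $(v,2)$, that value is $v$. So every honest verdict in the second window names $v$ or is $\bot$.

An honest verdict in $\neg v$ is therefore $\bot$, and this verdict is reached only when $\neg v$ is plausible. Hence Proposition 16 applies to the second window with $S=\{(v,2)\}$ and $S'=\neg v$. It shows that no honest result is $\bot$. ∎

Call a phase *lucky* if no adversarial block generated in its leader round has a lower color than all honest blocks of that round. We may assume that the adversary uses its whole budget, since extra queries only make this event less likely. By symmetry, given any past, a phase is lucky with probability at least $n_t/(n_t+rn_t)=1-\alpha$, where $t$ is its leader round. So the probability that $k$ given phases are all unlucky is at most $\alpha^k$.

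**Proposition 18.** *Agreement and validity hold. If phase $k$ is lucky, then the latency is at most $k(4L+1)+1$.*

**Proof.** Say that a phase is *unanimous on $v$* if all honest miners enter its second vote with $v$.

Suppose that all honest miners enter the first vote of a phase with $v$. By Proposition 17(a), all honest blocks of the leader round carry the result $(v,2)$. By Lemma 11, the phase is unanimous on $v$. Then all honest results of the second vote are $(v,2)$, and all honest miners enter the next phase with $v$. So this phase and all later ones are unanimous on $v$.

A decision taken from recorded decisions repeats an earlier honest decision, since some core block is among those that record it. So it suffices to consider decisions taken from results. Validity now follows from the previous paragraph.

For agreement, take the first phase whose second vote has an honest result of the form $(v,2)$. By Proposition 17(c), all honest results of this vote name $v$. So only $v$ is decided there, and all honest miners enter the next phase with $v$. All later phases are unanimous on $v$.

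Finally, let phase $k$ be lucky, with leader round $s$. The block of lowest color generated in round $s$ is a core block. By Proposition 12(c), it is the lowest block of $U_s$ for every honest miner in round $s+1$. Let $x$ be its proposal.

Suppose that some honest miner enters the second vote with $v$ because more than $K/2$ blocks of its sample carry $(v,2)$. One of these is a core block, so some honest result of the first vote is $(v,2)$. By Proposition 17(c), the leader's result names $v$, so $x=v$. Every other honest miner enters with $x$.

The phase is therefore unanimous on $x$, and every honest miner active in round $k(4L+1)+1$ has decided in that round. By Lemma 11 and induction, the recorded decisions make every honest miner decide in each later round in which it is active. ∎

**Proposition 19.** *Ledger consistency holds. If one of the first $k$ phases that start in or after round $t$ is lucky, then a transaction known to all honest miners from round $t$ on has inclusion time at most $(k+1)(4L+1)$.*

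The proof is in Appendix B. Proposition 10, Lemma 15, and Propositions 18 and 19 together prove parts 1–3 of Theorem 4.

Only sampling prevents safety from being deterministic. In the *unsampled* variant of Tidedag, all honest blocks are broadcast and delivered, and a block may list any number of parents. The only sample of a set is the set itself, so $\mathrm{low}_K(U)$ is replaced by $U$. Each threshold "more than $K/2$" becomes "more than half" of the relevant set or list of parents.

**Proposition 20.** *In each setting of Theorem 4, with the same $\bar\alpha$ and $L$, the unsampled variant satisfies agreement, validity, and ledger consistency in every history. The latency and inclusion bounds hold whenever all colors are distinct.*

**Proof.** Regard every honest block as a core block. In every interval, the adversary generates at most $r$ times as many blocks as the honest miners. So the fraction asserted in Lemma 11 holds deterministically, and $(*)$ becomes the statement that the parents include all of $Z_k$, which makes up more than half of them. With this reading, the proofs of Proposition 12 and Lemma 13 are unchanged.

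In Proposition 16, call every block low. Then $G_0=n_t$, and (2) holds as before. It gives $A_0\ge(1-\bar r)n_t/\bar r$, while $A_\ell\le G_\ell\le(2\ell+1)\Lambda n_t$. The case $\bar\beta<0$ is unchanged. If $\bar\beta>0$, Definition 14(i) and (ii) give $\bar\beta^{\,\ell}(2\ell+1)\Lambda<(1-\bar r)/\bar r$, which contradicts $A_0\le\bar\beta^{\,\ell}A_\ell$.

Propositions 17–19 follow as before. They use colors only to select the leader, which does not affect safety. ∎

**Note 21.** The safety proof of the unsampled variant uses the adversary's budget only in aggregate over intervals of rounds. This is the form of the assumption in [6], where a message of weight $w$ plays the role of $w$ blocks. We have not optimized the constants of the sampled protocol. In particular, $K$ becomes very large as $\beta(\alpha)\gamma$ approaches 1.

## 6 Conclusion

The resilience of fast proof-of-work agreement depends on how quickly the mining power can change. It falls from $1/2$ for steady power to $(3-\sqrt5)/2$ for arbitrary power, along the curve $\beta(\alpha)\gamma=1$. Tidedag achieves every point below this curve. Above the curve, and up to an honest majority, it achieves the optimal logarithmic latency.

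The lower bound has limits. It uses validity, so it does not rule out a fast ledger of higher resilience that does not solve agreement. It assumes that relaying a message takes a round, that the power can change in every round, and that the adversary can make dependent queries within a round. It therefore does not cover finer timing models, such as the ticks of [6], in which relaying is much faster than changes in participation. We also leave open the boundary case $\beta(\alpha)\gamma=1$.

On the protocol side, safety in settings (b) and (c) relies on the assumed bound on $\gamma$ or $N$. It would be better to have one protocol that is always safe and adapts its latency to the actual fluctuation. Finally, we have not considered rewards. Whether the incentive guarantees that motivated Colordag can be obtained when the power fluctuates freely is a natural next question.

## A The Probability of a Safe History

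**Proof of Proposition 10.** Let $\delta=\bar\alpha-\alpha$. There are at most $2^\lambda$ blocks, and hence at most $2^\lambda$ rounds. So SH1 fails with probability at most $2^{2\lambda}/N_C=2^{-2\lambda}$.

For SH2, fix $I$ and $c$, and let $p=c/N_C$. Let $X$ and $Y$ count the honest and adversarial blocks of color at most $c$ generated in $I$. Put $y=\bar\alpha/\alpha>1$ and $z=(1-\bar\alpha)/(1-\alpha)<1$. Then $r(y-1)+(z-1)=0$.

The power $n_t$ is chosen before the colors of round $t$ are drawn. Padding the adversary's queries to exactly $\lfloor rn_t\rfloor$ can only increase $y^Yz^X$. So, given the past, round $t$ contributes to this product a factor whose expectation is at most

$$\big(1+p(y-1)\big)^{rn_t}\big(1+p(z-1)\big)^{n_t}\le\exp\!\big(pn_t\,[\,r(y-1)+z-1\,]\big)=1 .$$

Thus $\mathbb E[y^Yz^X]\le1$. If $X+Y\ge\kappa$ and $Y>\bar\alpha(X+Y)$, then

$$y^Yz^X\ge\big(y^{\bar\alpha}z^{1-\bar\alpha}\big)^{X+Y}\ge e^{2\delta^2\kappa}\ge e^{8\lambda}.$$

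Here we used Pinsker's inequality, $\bar\alpha\ln y+(1-\bar\alpha)\ln z\ge2\delta^2$. By Markov's inequality, this event has probability at most $e^{-8\lambda}\le2^{-11\lambda}$. There are at most $2^{6\lambda}$ pairs $(I,c)$, so SH2 fails with probability at most $2^{-5\lambda}$.

For SH3, fix $t$ and $c$ and condition on the past. Then $M=M_{t,c}$ is binomial with mean $\mu=\mu_{t,c}$, so $\mathbb E[2^M]\le e^\mu$ and $\mathbb E[2^{-M}]\le e^{-\mu/2}$. Markov's inequality gives

$$\Pr(M>2\mu+\kappa)\le e^\mu2^{-2\mu-\kappa}\le2^{-\kappa},$$

$$\Pr\big(M<(\mu-\kappa)/2\big)\le e^{-\mu/2}2^{(\mu-\kappa)/2}\le2^{-\kappa/2}.$$

Since $\delta<1/2$, we have $\kappa\ge16\lambda$. There are at most $2^{5\lambda}$ pairs $(t,c)$, so SH3 fails with probability at most $2^{1-3\lambda}$.

For $\lambda\ge2$, the three failure probabilities add up to less than $2^{-\lambda}$. ∎

## B Verifying the Tidedag Ledger Properties

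**Proof of Proposition 19.** Whether a history is safe and whether a phase is lucky do not depend on the instance. The proofs of Propositions 16–18 also do not depend on the phase in which an instance starts. So agreement holds in every instance, which gives ledger consistency.

Let $u$ be a lucky phase among the first $k$ phases that start in or after round $t$. By the proof of Proposition 18, every honest miner active after phase $u$ has decided all of the instances $1,\dots,u$. Moreover, instance $u$ decides the leader's proposal.

This proposal is either the leader's own value or the value named by its result from the first vote. In the second case, it is the own value of some honest miner at the start of phase $u$, by Proposition 17(b). In both cases it contains the transaction.

The first of the $k$ phases starts by round $t+4L$. So the round that follows phase $u$ is at most $t+4L+k(4L+1)$. ∎
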